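\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{coro}{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\SM}{\mathbb S\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Stot}{S_{\rm tot}}

\title{Skeleton Flows and the Decomposition of\\ Holographic Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One configuration of bit threads can compute the entropies of any set of non-overlapping boundary regions, but in general it cannot compute all seven entropies of a four-party holographic state. We show that it can once the threads are supplemented by a single flow of perfect-tensor type. The result holds on networks and, with density measured per unit area, on Riemannian manifolds. It follows that any bulk with four boundary regions splits into six Bell-pair pieces and one perfect-tensor piece whose entropies add. On networks this proves the four-partite decomposition conjecture of Cui, Hayden, He, Headrick, Stoica and Walter. We also show that the pieces of a manifold cannot always be isotropic, and that for five or more regions no finite list of entropy rays suffices. The general network decomposition conjecture of those authors therefore holds precisely for at most four regions.
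\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Ryu-Takayanagi (RT) formula \cite{RT} gives the entropy of a boundary region $A$ of a holographic theory as
\begin{equation}
S(A)=\frac{1}{4G_{\rm N}}\,\mathrm{area}(m(A))\ ,
\end{equation}
with $m(A)$ the smallest bulk surface homologous to $A$. Freedman and Headrick \cite{FH} turned this minimization into a maximization: $S(A)$ is the largest number of bit threads that can join $A$ to its complement without exceeding a density bound. A configuration attaining the maximum is said to \emph{lock} $A$.

The max multiflow theorem of Cui, Hayden, He, Headrick, Stoica and Walter \cite{Cui} states that a single configuration locks every member of a partition of the boundary. For four regions $A,B,C,D$ it implies the monogamy of mutual information (MMI) \cite{HHM},
\begin{equation}
-I_3:=S(AB)+S(AC)+S(AD)-S(A)-S(B)-S(C)-S(D)\ge0\ .
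\end{equation}
In that proof $-I_3$ appears only as the amount by which the threads fail to lock $AB$, $AC$ and $AD$. The same authors proposed a sharper picture. The seven entropies equal those of a \emph{skeleton graph}, with an edge of capacity $\frac12I(A_i:A_j)$ for each pair of regions and a four-legged star of capacity $-\frac12I_3$. They conjectured that every network with four boundary vertices can be taken apart into seven subnetworks playing these roles \cite[Conjecture 1]{Cui}. They also conjectured an extension to any number of boundary vertices \cite[Conjecture 2]{Cui}, and asked whether the decomposition has a Riemannian analogue.

The limits of ordinary threads have since been examined by Headrick, Held and Herman \cite{HHH}. They showed that any family of non-crossing regions can be locked, that two crossing regions in general cannot be under the density bound of \cite{Cui}, and that two can be under a weaker bound on the number of threads per unit area. Three pairwise crossing regions, such as $AB$, $AC$, $AD$, cannot in general be locked even on a network \cite{KL,HHH}. To go further, Harper \cite{Harper} proposed threads with more than two ends and perfect-tensor entropies, and Lin and Zhang \cite{LZ} coupled crossing threads into perfect tensors in planar configurations. To our knowledge, no theorem locking a crossing triple in an arbitrary geometry was known, and both conjectures were open.

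In this paper we first prove such a theorem. We introduce \emph{skeleton flows}, which consist of a multiflow together with one three-component flow of perfect-tensor type. For any number of regions grouped into four blocks, some skeleton flow locks every region, every block, and all three pairs of blocks. On networks this contains the max multiflow theorem. On manifolds it holds under the area density bound, and we show that it is false under the stronger bound of \cite{Cui}.

Second, we deduce that every network and every manifold with four boundary regions splits into the seven pieces of its skeleton graph. This proves the first conjecture and answers the Riemannian question. It also turns MMI into an identity, since $-\frac12I_3$ is the flux carried by the seventh piece.

Third, we show that four is the limit. For five or more regions, patches of the diamond lattice give infinitely many entropy rays realized by networks that cannot be taken apart at all. In particular the second conjecture is false for every $n\ge5$.

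The paper is arranged as follows. Section~\ref{sec:background} fixes notation. Section~\ref{sec:skeleton} defines skeleton flows and states the main theorem. Section~\ref{sec:decomp} derives the bulk decomposition and states its limitations. Section~\ref{sec:proofs} proves the continuum results. It uses two theorems on networks, which are proved independently in Section~\ref{sec:networks}. Section~\ref{sec:future} lists some open problems.

\section{Background}\label{sec:background}

\subsection{Ryu-Takayanagi formula and flows}

We set $4G_{\rm N}=1$. The bulk is a smooth compact Riemannian manifold $\M$ of dimension $d\ge2$, whose boundary is partitioned into Borel sets $A_1,\dots,A_n$, the \emph{elementary regions}. A \emph{region} $T$ is a union of these. We write $i\in T$ for $A_i\subset T$, and $\bar T$ for the complement. We use the standard convex form of the RT formula,
\begin{equation}\label{RT}
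S(T)=\inf_f\left(\int_\M|\nabla f|+\int_{\p\M}|f-1_T|\right)\ ,
\end{equation}
where $f$ runs over Lipschitz functions. By the coarea formula, this is the least area of a surface homologous to $T$, the surface being allowed to run along $\p\M$ \cite{Strang,HH}.

We will need to keep track of threads that pass through a point in different directions. Let $\SM$ be the bundle of unit tangent vectors $(x,\theta)$. Give each fiber the rotation-invariant measure $\sigma$ normalized by
\begin{equation}\label{crofton}
\int|\xi\cdot\theta|\,d\sigma(\theta)=|\xi|\ ,
\end{equation}
and let $d\mu=d\mathrm{vol}\,d\sigma$. Equation \eqref{crofton} is the local form of the Crofton formula, which has been used to compare graph cuts with Riemannian areas \cite{BK} and to describe holographic geometries \cite{CLMS,LLWZ}.

A pair $(u,\kappa)$ of bounded measurable functions, on $\SM$ and $\p\M$ respectively, is \emph{conserved} if
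\begin{equation}\label{conserved}
\int_{\SM}u\,\p_\theta\phi\,d\mu+\int_{\p\M}\kappa\,\phi=0
\end{equation}
for every Lipschitz $\phi$. This is the weak form of the statement that the vector field $\int\theta\,u\,d\sigma$ is divergenceless with inward normal component $\kappa$. Taking $\phi=f$ gives the flux bound
\begin{equation}\label{fluxbound}
\int_T\kappa\le\int_{\SM}|u|\,|\p_\theta f|\,d\mu+\int_{\p\M}|\kappa|\,|f-1_T|\ .
\end{equation}
If $|u|\le1$ and $|\kappa|\le1$, then \eqref{RT} and \eqref{crofton} give $\int_T\kappa\le S(T)$.

\subsection{Crossing, Bell pairs, and perfect tensors}

Two regions $T,T'$ \emph{cross} if each of $T\cap T'$, $T\cap\bar T'$, $\bar T\cap T'$, $\bar T\cap\bar T'$ contains an elementary region. Crossing is unaffected by taking complements.

The \emph{entropy vector} lists $S(T)$ for all $T$. It is that of an $A_iA_j$ \emph{Bell pair of strength} $N$ if $S(T)=N$ when $T$ contains exactly one of $A_i,A_j$, and $S(T)=0$ otherwise. For $n=4$ it is that of a \emph{perfect tensor of strength} $t$ if the one-party entropies are $t$ and the two-party entropies are $2t$. The entropy vectors of all manifolds, or equivalently of all networks, form the holographic entropy cone \cite{Bao}. For $n=4$ its extremal rays are the six Bell pairs and the perfect tensor. The mutual information is $I(A:B)=S(A)+S(B)-S(AB)$.

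\section{Skeleton flows and MMI}\label{sec:skeleton}

\subsection{Skeleton flows}\label{sec:def}

Group the elementary regions into four nonempty \emph{blocks} $A,B,C,D$, and put $P_1=AB$, $P_2=AC$, $P_3=AD$. Assign to the blocks the sign vectors
\begin{equation}\label{signs}
s_A=(1,1,1),\quad s_B=(1,-1,-1),\quad s_C=(-1,1,-1),\quad s_D=(-1,-1,1)\ .
\end{equation}
The $k$th component is $+1$ exactly for the blocks in $P_k$. Up to a factor, the only linear relation among these vectors is that they sum to zero. We write $s_i$ for the sign vector of the block containing $A_i$.

A \emph{charge} $q$ consists of numbers $q_{ij}=-q_{ji}$ together with three further numbers $q^1,q^2,q^3$. The space $\Q$ of charges carries the norm
\begin{equation}
\|q\|=\sum_{i<j}|q_{ij}|+\max_k|q^k|\ .
\end{equation}
Let $e_{ij}=-e_{ji}$ be the charge with $q_{ij}=1$ and all other independent components zero, and regard $s_i$ as a charge with all $q_{ij}=0$. The charges that $A_i$ may emit form the simplex
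\begin{equation}
K_i=\mathrm{conv}\big(\{0,\,s_i\}\cup\{e_{ij}:j\ne i\}\big)\ ,
\end{equation}
which lies in the unit ball of $\Q$.

\begin{defn}[Skeleton flow]
A skeleton flow on $\M$ is a $\Q$-valued pair $(J,\kappa)$, conserved in each component, such that $\|J\|\le1$ on $\SM$ and $\kappa\in K_i$ on $A_i$.
\end{defn}

A skeleton flow determines divergenceless vector fields $v_{ij}=\int\theta J_{ij}\,d\sigma$ and $g^k=\int\theta J^k\,d\sigma$. As in an ordinary multiflow, $v_{ij}$ has flux only on $A_i$ and $A_j$. The field $g^k$ runs from $P_k$ to $\bar P_k$. By \eqref{crofton},
\begin{equation}\label{areabound}
\sum_{i<j}|\hat n\cdot v_{ij}|+\max_k|\hat n\cdot g^k|\le1\qquad\text{for every unit vector }\hat n\ .
\end{equation}
When the $g^k$ vanish this is the area density bound of \cite{HHH}. The three fields $g^k$ do not compete with each other for capacity, just as the three max flows of a four-legged star all use the same four edges.

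The total charge emitted by $A_i$ has the form
\begin{equation}\label{Qi}
Q_i:=\int_{A_i}\kappa=\sum_{j\ne i}N_{ij}\,e_{ij}+w_i\,s_i\ ,\qquad N_{ij},w_i\ge0\ .
\end{equation}
Write $w(T)=\sum_{i\in T}w_i$. Conservation gives $\sum_iQ_i=0$, and hence
\begin{equation}\label{tdef}
N_{ij}=N_{ji}\ ,\qquad w(A)=w(B)=w(C)=w(D)=:t\ .
\end{equation}

Suppose that $T$ is one of the $P_k$ or lies within a block. Choose $k$ and a sign $\epsilon$ such that $\epsilon s_i^k=1$ for all $i\in T$, and define $y_T$ in the dual space $\Q^*$ by
\begin{equation}
\langle y_T,q\rangle=\sum_{i\in T,\,j\notin T}q_{ij}+\epsilon q^k\ .
\end{equation}
Since $|\langle y_T,q\rangle|\le\|q\|$, the flux bound applies to $(\langle y_T,J\rangle,\langle y_T,\kappa\rangle)$ and gives
\begin{equation}\label{Wbound}
W(T):=\sum_{i\in T}\langle y_T,Q_i\rangle=\sum_{i\in T,\,j\notin T}N_{ij}+w(T)\le S(T)\ .
\end{equation}
We say that the skeleton flow \emph{locks} $T$ if equality holds.

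Call a family $\F$ of regions \emph{adapted} if it consists of $P_1,P_2,P_3$ and of regions that each lie within a block, any two of the latter being nested or disjoint. The elementary regions and the blocks can always be included. Our main result is that the bounds \eqref{Wbound} for such a family can be saturated together.

\begin{theorem}[Max skeleton flow]\label{thm:main}
For every adapted family $\F$ there exists a skeleton flow on $\M$ such that $W(T)=S(T)$ for all $T\in\F$.
\end{theorem}

The proof is in Section~\ref{sec:proofmain}.

\subsection{Four boundary regions}

For $n=4$ the blocks are the elementary regions, and every nontrivial region or its complement belongs to $\F=\{A,B,C,D,AB,AC,AD\}$. Theorem~\ref{thm:main} gives
\begin{equation}
S(A)=N_{AB}+N_{AC}+N_{AD}+t\ ,\qquad S(AB)=N_{AC}+N_{AD}+N_{BC}+N_{BD}+2t\ ,
\end{equation}
and the same equations with the regions permuted. Solving them, we find
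\begin{equation}\label{identities}
N_{ij}=\tfrac12I(A_i:A_j)\ ,\qquad t=-\tfrac12I_3\ .
\end{equation}
Thus the seven fluxes are the seven capacities of the skeleton graph, and MMI is the statement that $t\ge0$.

The max multiflows of \cite{Cui} contain $-I_3$ threads whose endpoints are not fixed by the entropies. These can be recovered by the sum-and-difference device of Hu \cite{Hu}. By \eqref{signs}, $\frac12(g^1+g^2)$ carries flux $t$ from $A$ to $D$, and $\frac12(g^1-g^2)$ carries flux $t$ from $B$ to $C$. The two fit together in the capacity reserved for the $g^k$, because $\frac12|x+y|+\frac12|x-y|=\max(|x|,|y|)$. The other two choices of a pair of components give the other two pairings of the regions.

\section{Bulk decomposition}\label{sec:decomp}

A network is taken apart by dividing up the capacity of each edge. The analogue for a manifold is to divide up the area of each surface element.

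\begin{defn}[Additive decomposition]
A decomposition of $\M$ is a finite set of \emph{pieces} $(a_\alpha,b_\alpha)$. Here $a_\alpha(x,\xi)$ is measurable in $x\in\M$ and a seminorm in $\xi\in T_x\M$, and $b_\alpha\ge0$ is measurable on $\p\M$. We require $\sum_\alpha a_\alpha(x,\xi)=|\xi|$ and $\sum_\alpha b_\alpha=1$. The entropies of a piece are
\begin{equation}\label{piece}
S_\alpha(T)=\inf_f\left(\int_\M a_\alpha(x,\nabla f)+\int_{\p\M}b_\alpha|f-1_T|\right)\ .
\end{equation}
The decomposition is \emph{additive} if $\sum_\alpha S_\alpha(T)=S(T)$ for every region $T$.
\end{defn}

In the piece $\alpha$, a surface element with unit normal $\hat n$ receives the fraction $a_\alpha(x,\hat n)$ of its area. Using the same $f$ in every piece shows that any decomposition obeys
\begin{equation}\label{super}
\sum_\alpha S_\alpha(T)\le S(T)\ .
\end{equation}
If equality holds, any minimizer in \eqref{RT} is also a minimizer in \eqref{piece} for every $\alpha$.

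\begin{theorem}[Four-partite bulk decomposition]\label{thm:bulk}
For $n=4$, every $\M$ has an additive decomposition into seven pieces. Six have the entropies of $A_iA_j$ Bell pairs of strength $\frac12I(A_i:A_j)$, and the seventh has those of a perfect tensor of strength $-\frac12I_3$.
\end{theorem}

\begin{proof}
Take the skeleton flow of Theorem~\ref{thm:main}, and define
\begin{equation}
\begin{aligned}
a_{ij}(x,\xi)&=\int|J_{ij}|\,|\xi\cdot\theta|\,d\sigma\ ,& b_{ij}&=|\kappa_{ij}|\ ,\\
a_r(x,\xi)&=\int\Big(1-\sum_{i<j}|J_{ij}|\Big)|\xi\cdot\theta|\,d\sigma\ ,& b_r&=1-\sum_{i<j}|\kappa_{ij}|\ .
\end{aligned}
\end{equation}
This is a decomposition by \eqref{crofton}. Let $T\in\F$. Applying \eqref{fluxbound} to $\pm(J_{ij},\kappa_{ij})$ gives $S_{ij}(T)\ge N_{ij}$ when $T$ contains exactly one of $A_i,A_j$, and trivially $S_{ij}(T)\ge0$ otherwise. We also have $|J^k|\le1-\sum_{i<j}|J_{ij}|$, and likewise for $\kappa$, so applying \eqref{fluxbound} to $\epsilon(J^k,\kappa^k)$ gives $S_r(T)\ge w(T)$. These seven lower bounds sum to $W(T)=S(T)$. By \eqref{super}, each is an equality. The remaining regions follow from $S_\alpha(\bar T)=S_\alpha(T)$, and the strengths from \eqref{identities}.
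\end{proof}

One might hope for \emph{isotropic} pieces, with $a_\alpha(x,\xi)=\rho_\alpha(x)|\xi|$. This is not possible, for a reason related to the obstruction to locking crossing regions found in \cite{HHH}.

\begin{theorem}[No isotropic decomposition]\label{thm:hemi}
Let $\M$ be the unit two-dimensional hemisphere, and let $A,B,C,D$ be consecutive boundary arcs of lengths $\gamma,\pi-\gamma,\gamma,\pi-\gamma$, with $\pi/2<\gamma<\pi$. Then $I(A:C)>0$, but no additive decomposition has an isotropic piece with the entropies of an $AC$ Bell pair of positive strength.
\end{theorem}

It follows that \eqref{areabound} cannot be strengthened to
\begin{equation}
\sum_{i<j}|v_{ij}|+\max_k|g^k|\le1\ ,
\end{equation}
the direct analogue of the norm bound in \cite{Cui}. If it could, the proof of Theorem~\ref{thm:bulk} would go through with $a_{ij}=|v_{ij}||\xi|$ and $a_r=|\xi|-\sum_{i<j}a_{ij}$, contradicting Theorem~\ref{thm:hemi}.

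Even with anisotropic pieces, Theorem~\ref{thm:bulk} has no counterpart for more regions.

\begin{theorem}[Indecomposable geometries]\label{thm:five}
For all $n\ge5$ and $d\ge2$ there are $d$-dimensional manifolds $\M_1,\M_2,\dots$ with $n$ boundary regions and pairwise non-proportional entropy vectors, such that every piece of every additive decomposition of $\M_L$ has an entropy vector proportional to that of $\M_L$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Theorem~\ref{thm:main}}\label{sec:proofmain}

Like the proof of the max multiflow theorem in \cite{Cui}, the argument has two steps: we dualize, and then bound the dual objective. The bound will come from Theorem~\ref{thm:disc}, the version of Theorem~\ref{thm:main} for finite networks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\begin{equation}
z_i=\sum_{T\in\F:\ i\in T}y_T\in\Q^*\ ,\qquad \Stot=\sum_{T\in\F}S(T)\ .
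\end{equation}
Then $\sum_{T\in\F}W(T)=\sum_i\langle z_i,Q_i\rangle$. By \eqref{Wbound}, it suffices to find a skeleton flow with
\begin{equation}\label{goal}
\sum_i\langle z_i,Q_i\rangle=\Stot\ .
\end{equation}
We may assume $\Stot>0$, since otherwise the zero flow will do.

\paragraph{(a) Dualization.}
Let $\|\cdot\|_*$ be the dual norm on $\Q^*$, and let $H_i(y)=\max_{q\in K_i}\langle y,q\rangle$. Note that $0\le H_i(y)\le\|y\|_*$. On the space $\mathcal Y=L^1(\SM;\Q^*)\oplus L^1(\p\M;\Q^*)$, consider the nonnegative sublinear functional
\begin{equation}
\Pi(F,G)=\int_{\SM}\|F\|_*\,d\mu+\sum_i\int_{A_i}H_i(G)\ .
\end{equation}
Let $z$ be the function on $\p\M$ equal to $z_i$ on $A_i$. In step (b) we show that every Lipschitz map $\Phi:\M\to\Q^*$ obeys
\begin{equation}\label{dualbound}
\Pi(-\p_\theta\Phi,\,z-\Phi)\ge\Stot\ .
\end{equation}

Given this, define a linear functional on a subspace of $\mathcal Y$ by
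\begin{equation}
\Lambda(-\p_\theta\Phi,\,\tau z-\Phi)=\tau\Stot\qquad(\tau\in\R,\ \Phi\text{ Lipschitz})\ .
\end{equation}
It is well defined: if the argument vanished with $\tau\neq0$, then $\Phi/\tau$ would violate \eqref{dualbound}. It satisfies $\Lambda\le\Pi$, trivially for $\tau\le0$, and by \eqref{dualbound} and homogeneity for $\tau>0$. The Hahn-Banach theorem extends $\Lambda$ to $\mathcal Y$ with $\Lambda\le\Pi$. Since $\Pi$ is bounded by the $L^1$ norm, there are bounded measurable $\Q$-valued functions $J,\kappa$ with
\begin{equation}
\Lambda(F,G)=\int_{\SM}\langle F,J\rangle\,d\mu+\int_{\p\M}\langle G,\kappa\rangle\ .
\end{equation}
Test $\Lambda\le\Pi$ on indicator functions multiplied by a countable dense set of $y\in\Q^*$. This shows that, almost everywhere, $\langle y,J\rangle\le\|y\|_*$ for all $y$, and $\langle y,\kappa\rangle\le H_i(y)$ on $A_i$ for all $y$. So after a change on null sets, $\|J\|\le1$ and $\kappa\in K_i$ on $A_i$. Setting $\tau=0$ gives the conservation law \eqref{conserved}. Setting $\tau=1$ and $\Phi=0$ gives \eqref{goal}.

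\paragraph{(b) Bound on the dual objective.}
Fix $\Phi$. We claim that there are functions $f_T:\M\to[0,1]$, one for each $T\in\F$, such that
\begin{align}
\sum_{T\in\F}|f_T(x)-f_T(x')|&\le\|\Phi(x)-\Phi(x')\|_*&&(x,x'\in\M)\ ,\label{contr1}\\
\sum_{T\in\F}|f_T(x)-1_T(x)|&\le H_i(z_i-\Phi(x))&&(x\in A_i)\ .\label{contr2}
\end{align}
These play the role of the contraction maps used to prove entropy inequalities in \cite{Bao}; see \cite{Real} for real-valued contraction maps.

Each condition defines a closed subset of the compact product space $[0,1]^{\F\times\M}$. It is therefore enough to satisfy them for $x,x'$ in a nonempty finite set $V_0\subset\M$. Form a graph with interior vertices $V_0$ and boundary vertices $A_1,\dots,A_n$. Join every two points of $V_0$, and join $A_i$ to every point of $V_0$ lying in the region $A_i$. Let $\ell_e$ be the right-hand side of \eqref{contr1} or \eqref{contr2} associated with the edge $e$.

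Give the edges arbitrary capacities $c_e\ge0$, and let $S_c$ denote the resulting entropies. Theorem~\ref{thm:disc} provides a skeleton flow $J$ on this network that locks $\F$. Summing by parts and using conservation at the points of $V_0$, we get
\begin{equation}\label{netbound}
\begin{aligned}
\sum_{T\in\F}S_c(T)&=\sum_i\langle z_i,Q_i\rangle\\
&=\sum_{e=xx'}\langle\Phi(x)-\Phi(x'),J(x\to x')\rangle+\sum_{e=A_ix}\langle z_i-\Phi(x),J(A_i\to x)\rangle\\
&\le\sum_ec_e\ell_e\ .
\end{aligned}
\end{equation}

For $f\in[0,1]^{\F\times V_0}$, set $f_T(A_i)=1$ if $i\in T$ and $f_T(A_i)=0$ otherwise. Let $\Delta_ef_T$ be the difference of $f_T$ across $e$, and put
\begin{equation}
\Gamma(c,f)=\sum_ec_e\Big(\sum_{T\in\F}|\Delta_ef_T|-\ell_e\Big)\ .
\end{equation}
Choosing each $f_T$ to be the indicator of a min cut, we see from \eqref{netbound} that $\min_f\Gamma(c,f)\le0$ for every $c$. The function $\Gamma$ is continuous, linear in $c$, and convex in $f$. Restricting $c$ to the simplex $\sum_ec_e=1$, the minimax theorem \cite{Sion} gives a single $f$ with $\Gamma(c,f)\le0$ for all $c$. Taking $c$ supported on one edge yields \eqref{contr1} and \eqref{contr2} on $V_0$. This proves the claim.

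By \eqref{contr1}, the $f_T$ are Lipschitz. At almost every point both they and $\Phi$ are differentiable, and there $\sum_T|\p_\theta f_T|\le\|\p_\theta\Phi\|_*$ for all $\theta$. Integrate this over $\SM$ using \eqref{crofton}, and integrate \eqref{contr2} over $\p\M$. The result is
\begin{equation}
\Pi(-\p_\theta\Phi,\,z-\Phi)\ge\sum_{T\in\F}\left(\int_\M|\nabla f_T|+\int_{\p\M}|f_T-1_T|\right)\ge\Stot\ ,
\end{equation}
which is \eqref{dualbound}.
\end{proof}

\subsection{Theorem~\ref{thm:hemi}}

The functionals in \eqref{RT} and \eqref{piece} are continuous on the Sobolev space $W^{1,1}(\M)$, in which Lipschitz functions are dense. We may therefore take the infima over $W^{1,1}(\M)$.

\begin{proof}[Proof of Theorem~\ref{thm:hemi}]
The endpoints of $AB$ are antipodal. In polar coordinates about them the metric is $dr^2+\sin^2r\,d\vartheta^2$ with $r,\vartheta\in[0,\pi]$, where $\vartheta=0$ on $AB$ and $\vartheta=\pi$ on $CD$. For Lipschitz $f$ and each $r$,
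\begin{equation}
1\le|1-f(r,0)|+\int_0^\pi|\nabla f|\sin r\,d\vartheta+|f(r,\pi)|\ .
\end{equation}
Integrating over $r$ gives $S(AB)\ge\pi$. The function $f_1=1-\vartheta/\pi$ has boundary values $1_{AB}$ and $\int|\nabla f_1|=\pi$. So $S(AB)=\pi$, and $f_1$ is a minimizer. In the same way $S(AD)=S(BC)=\pi$, with a minimizer $f_2$ whose boundary values are $1_{AD}$.

The level curves of $f_1$ and $f_2$ are great circles through two different antipodal pairs on the equator. Such circles can be tangent only if they coincide with the equator. Hence $\nabla f_1$ and $\nabla f_2$ are linearly independent throughout the interior.

Taking $f=0$ gives $S(B)\le\pi-\gamma$ and $S(AC)=S(BD)\le2(\pi-\gamma)$. By subadditivity, $S(A)\ge S(AB)-S(B)\ge\gamma$, and likewise $S(C)\ge\gamma$. Thus $I(A:C)\ge4\gamma-2\pi>0$.

Now suppose that an additive decomposition has a piece with $a_\alpha=\rho|\xi|$ and the entropies of an $AC$ Bell pair of strength $N$. Since $f_1$ and $f_2$ are minimizers for this piece as well,
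\begin{equation}
\int\rho|\nabla f_1|=\int\rho|\nabla f_2|=N\ .
\end{equation}
The positive and negative parts of $f_1+f_2-1$ have boundary values $1_A$ and $1_C$. Using them in \eqref{piece}, we obtain
\begin{equation}
2N=S_\alpha(A)+S_\alpha(C)\le\int\rho\,|\nabla f_1+\nabla f_2|\le\int\rho\,\big(|\nabla f_1|+|\nabla f_2|\big)=2N\ .
\end{equation}
The triangle inequality is strict at every interior point, so $\rho=0$ almost everywhere. Hence $N=0$.
\end{proof}

\subsection{Theorem~\ref{thm:five}}

We thicken the networks of Theorem~\ref{thm:rigid} into manifolds, following the idea used in \cite{Bao} to realize graph models by wormholes.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\Sigma$ be a network with positive capacities. For each vertex take a $d$-sphere with one hole for each incident edge. For a boundary vertex make one further hole, whose boundary is the region $A_i$. Join these junctions by tubes $[-1,2]\times S^{d-1}$, one for each edge, to obtain an oriented manifold $\M$. Choose a metric that on the tube $e$ is $ds^2$ plus a round metric of volume $c_e$.

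For each $T$ pick a max flow on $\Sigma$. Represent it in each tube by a constant multiple of $\p_s$, which has norm at most $1$. The corresponding flux forms extend to a closed $(d-1)$-form on $\M$, because the net flux into an interior junction vanishes and the net flux into a boundary junction can leave through $A_i$. Now multiply the metric by $\Omega^2$, where $\Omega\ge1$ is smooth and equals $1$ on the parts $0\le s\le1$ of the tubes. This divides the norm of a $(d-1)$-form by $\Omega^{d-1}$. If $\Omega$ is large enough outside the tubes, all of these finitely many forms have norm at most $1$. They then define flows on $\M$, so $S_\M(T)\ge S_\Sigma(T)$.

Given a decomposition of $\M$, let $c_{\alpha,e}$ be the integral of $a_\alpha(x,\nabla s)$ over the part $0\le s\le1$ of the tube $e$. Then $\sum_\alpha c_{\alpha,e}=c_e$, so the $c_\alpha$ define subnetworks $\Sigma_\alpha$. The indicator of a cut of $\Sigma$ extends to $\M$ by linear interpolation over $0\le s\le1$. Using it in \eqref{piece} gives $S_\alpha(T)\le S_{\Sigma_\alpha}(T)$. If the decomposition is additive, then
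\begin{equation}
S_\Sigma(T)\le S_\M(T)=\sum_\alpha S_\alpha(T)\le\sum_\alpha S_{\Sigma_\alpha}(T)\le S_\Sigma(T)\ .
\end{equation}
So all the inequalities are equalities. The trivial decomposition shows that $\M$ has the entropies of $\Sigma$. In general, the $\Sigma_\alpha$ form an additive decomposition of $\Sigma$ and have the entropies of the pieces of $\M$. It remains to take for $\Sigma$ the networks $\Sigma_L$ of Theorem~\ref{thm:rigid}.
\end{proof}

\section{Skeleton flows on networks}\label{sec:networks}

\subsection{Background on networks}

A network $\Sigma$ is a finite undirected graph with vertex set $V$, capacities $c_e\ge0$, and boundary vertices $\p\Sigma=\{A_1,\dots,A_n\}$. Parallel edges are allowed. The other vertices are called interior. For $Y\subset V$, let $\delta(Y)$ be the total capacity of the edges leaving $Y$. The entropy of $T\subset\p\Sigma$ is
\begin{equation}
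S(T)=\min\{\delta(Y):Y\cap\p\Sigma=T\}\ .
\end{equation}
By the max flow-min cut theorem \cite{FF}, this is the largest flux from $T$ to $\bar T$, and any max flow saturates every min cut in the outward direction.

A decomposition into subnetworks $\Sigma_\alpha$ is a way of writing $c=\sum_\alpha c_\alpha$ with $c_\alpha\ge0$. The inequality \eqref{super} holds as before. The decomposition is \emph{additive on} $T$ if equality holds for $T$, and \emph{additive} if it holds for all $T$. In the former case, every min cut for $T$ in $\Sigma$ is also one in each $\Sigma_\alpha$.

\begin{defn}[Skeleton flow, discrete version]
A skeleton flow on $\Sigma$ assigns a charge $J(e)\in\Q$ to each oriented edge, changing sign under reversal. It is conserved at interior vertices, obeys $\|J(e)\|\le c_e$, and obeys $J(e)\in c_eK_i$ when $e$ leaves $A_i$.
\end{defn}

Let $Q_i$ be the sum of $J$ over the edges leaving $A_i$. Then \eqref{Qi} and \eqref{tdef} hold as before. So does \eqref{Wbound}, since $\langle y_T,J\rangle$ is an ordinary flow.

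\subsection{Discrete theorem and splitting off}

\begin{theorem}[Max skeleton flow, discrete version]\label{thm:disc}
For every network and every adapted family $\F$ there exists a skeleton flow with $W(T)=S(T)$ for all $T\in\F$.
\end{theorem}

The proof uses the splitting-off method of Lov\'asz \cite{Lovasz}. The appearance of three pairwise crossing cuts as the obstruction to splitting is familiar from the proof of the Karzanov-Lomonosov locking theorem by Frank, Karzanov and Seb\H{o} \cite{KL,FKS}. There the hypothesis excludes such a triple, and the splitting runs to completion. Here it can stop early, and the new point is that what remains is a perfect tensor.

Let $\F'$ consist of the members of $\F$ and their complements. A region within a block crosses no member of $\F$. Hence three pairwise crossing members of $\F'$ must consist of one of $P_k,\bar P_k$ for each $k=1,2,3$. Call $Y\subset V$ \emph{tight} if its boundary set $T_Y:=Y\cap\p\Sigma$ belongs to $\F'$ and $\delta(Y)=S(T_Y)$. The complement of a tight set is tight. We need the usual uncrossing properties.

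\begin{lemma}\label{lem:uncross}
Let $Y$ and $Z$ be tight.
\begin{enumerate}
\item If $T_Y\subset T_Z$, then $Y\cap Z$ and $Y\cup Z$ are tight.
\item If $T_Y\cap T_Z=\emptyset$ or $T_Y\cup T_Z=\p\Sigma$, then no edge of positive capacity joins $Y\cap Z$ to $V\setminus(Y\cup Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $\delta(Y)+\delta(Z)\ge\delta(Y\cap Z)+\delta(Y\cup Z)$, since the sets on the right have boundary sets $T_Y$ and $T_Z$. For the second, let $c_0$ be the total capacity of the edges in question. Counting edges gives
\begin{equation}
\delta(Y)+\delta(Z)=\delta(Y\setminus Z)+\delta(Z\setminus Y)+2c_0\ .
\end{equation}
The boundary sets of $Y\setminus Z$ and $Z\setminus Y$ are either $T_Y$ and $T_Z$, or $\bar T_Z$ and $\bar T_Y$. In both cases their cuts sum to at least $S(T_Y)+S(T_Z)$, so $c_0=0$.
\end{proof}

Suppose for now that all edges have unit capacity and every interior vertex has even degree. To \emph{split off} two distinct edges $vx$, $vy$ at an interior vertex $v$ is to replace them by a single edge $xy$, or to delete both if $x=y$. Interior degrees remain even. The operation lowers $\delta(Y)$ by $2$ if $Y$ separates $v$ from both $x$ and $y$, and otherwise leaves $\delta(Y)$ unchanged. Call it \emph{admissible} if it preserves $S(T)$ for all $T\in\F$.

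Since $\delta(Y)$ has the parity of the sum of the degrees in $Y$, all cuts with the same boundary set have the same parity. A cut that is not minimal thus exceeds the minimum by at least $2$. Therefore a splitting is inadmissible exactly when some tight set contains $x$ and $y$ but not $v$.

\begin{lemma}\label{lem:free}
Let $v$ be an interior vertex of positive degree at which no splitting is admissible. Then each of the six regions $P_k,\bar P_k$ is the boundary set of a tight set not containing $v$.
\end{lemma}

\begin{proof}
Let $v$ have degree $2m$. We say that a set not containing $v$ \emph{covers} an edge at $v$ if it contains the other endpoint. A tight set covers at most $m$ of these edges, since otherwise adding $v$ to it would lower its cut.

Fix an edge $vx$. Every other edge at $v$ is covered by a tight set that contains $x$ but not $v$. Choose as few such sets $Y_1,\dots,Y_r$ as possible that together cover all edges at $v$. Each of them covers $vx$, so $2m\le1+r(m-1)$, which forces $r\ge3$.

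No two of the boundary sets $T_{Y_a}$ are nested. Otherwise, by the first part of Lemma~\ref{lem:uncross}, we could replace two of the $Y_a$ by their union. No two are disjoint or have union $\p\Sigma$, since the edge $vx$ would contradict the second part. So they cross pairwise, and include one of $P_k,\bar P_k$ for each $k$.

Now fix $k$. As $vx$ was arbitrary, every edge at $v$ is covered by a tight set avoiding $v$ whose boundary set is $P_k$ or $\bar P_k$. If only one of these two boundary sets occurred, the union of the covering sets would be tight by Lemma~\ref{lem:uncross}, and would cover all $2m$ edges. This is impossible, so both occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We begin with unit capacities and even interior degrees. Perform admissible splittings until none is left. The process ends because each step lowers the number of edges. Discard isolated interior vertices, and call the resulting network $\Sigma^*$. It has the same entropies on $\F$ as $\Sigma$.

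Let $N_{ij}$ be the number of edges of $\Sigma^*$ joining $A_i$ to $A_j$. The remaining edges form a subnetwork that we call the \emph{core}. Let $w_i$ be the number of core edges at $A_i$. An edge between boundary vertices contributes equally to all cuts with a given boundary set, so
\begin{equation}\label{coresum}
S(T)=\sum_{i\in T,\,j\notin T}N_{ij}+S_{\rm core}(T)\qquad(T\in\F')\ .
\end{equation}

By Lemma~\ref{lem:free}, each interior vertex of $\Sigma^*$ is avoided by some tight set with boundary set $P_k$. By Lemma~\ref{lem:uncross}, the intersection of all tight sets with this boundary set is tight. It contains no interior vertex, so it is $P_k$ itself. The same holds for $\bar P_k$. Therefore
\begin{equation}
S_{\rm core}(P_k)=w(P_k)=w(\bar P_k)\qquad(k=1,2,3)\ .
\end{equation}
Let $g^k$ be a max flow in the core from $P_k$ to $\bar P_k$. It must carry one unit outward along every core edge at a vertex of $P_k$, and one unit inward along every core edge at a vertex of $\bar P_k$. In other words, $(g^1,g^2,g^3)=s_i$ on every core edge leaving $A_i$.

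Define $J=e_{ij}$ on each edge from $A_i$ to $A_j$. On the core, set $J^k=g^k$ and $J_{ij}=0$. This is a skeleton flow on $\Sigma^*$, whose fluxes are the numbers $N_{ij}$ and $w_i$ just defined. For $T\in\F$, the quantity $W(T)$ is the number of edges leaving the vertex set $T$, which is at least $S(T)$. By \eqref{Wbound}, $W(T)=S(T)$.

Now undo the splittings in reverse order. When $xy$ is replaced by $xv$ and $vy$, give both edges the value $J(x\to y)$. When a deleted pair is restored, give it the value $0$. Since $v$ is interior, each step preserves the constraints and the charges $Q_i$. We arrive at a skeleton flow on $\Sigma$ that locks $\F$.

If the capacities are rational, rescale them to be even integers and replace each edge by parallel unit edges. Sum the resulting $J$ over parallel edges and scale back. The constraints survive because they are convex. Finally, approximate real capacities by rational ones. The flows are uniformly bounded, so a subsequence converges. The constraints are closed and the entropies are continuous in the capacities, so the limit is the required flow.
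\end{proof}

Theorem~\ref{thm:disc} contains the max multiflow theorem on networks \cite{Lovasz,Cherkassky}, \cite[Theorem 3]{Cui}. Decompose the two flows $\frac12(J^1\pm J^2)$ into paths and add these to the flows $J_{ij}$. The result is an ordinary multiflow in which $A_i$ has total flux $\sum_jN_{ij}+w_i=S(A_i)$.

\subsection{Network decomposition}

We can now prove Conjecture 1 of \cite{Cui}.

\begin{theorem}[Four-partite network decomposition]\label{thm:net}
Every network with four boundary vertices has an additive decomposition into subnetworks $\Sigma_{ij}$, $1\le i<j\le4$, and $\Sigma_r$. The subnetwork $\Sigma_{ij}$ has the entropies of an $A_iA_j$ Bell pair of strength $\frac12I(A_i:A_j)$, and $\Sigma_r$ has those of a perfect tensor of strength $-\frac12I_3$.
\end{theorem}

\begin{proof}
Take $J$ from Theorem~\ref{thm:disc}. Give $\Sigma_{ij}$ the capacities $|J_{ij}(e)|$, and give $\Sigma_r$ the rest. Then $J_{ij}$ is a flow on $\Sigma_{ij}$, and each $J^k$ is a flow on $\Sigma_r$. For $T\in\F$, it follows that $S_{\Sigma_{ij}}(T)\ge N_{ij}$ when $T$ contains exactly one of $A_i,A_j$, and that $S_{\Sigma_r}(T)\ge w(T)$. These bounds sum to $S(T)$. By \eqref{super} they are equalities, and the remaining $S_{\Sigma_{ij}}(T)$ vanish. The strengths are given by \eqref{identities}.
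\end{proof}

\subsection{Indecomposable networks}

Fix an integer $L\ge1$, and consider the following copy of the diamond lattice. Its vertices are the points $p=(p_A,p_B,p_C,p_D)\in\mathbb Z^4$ with coordinate sum $L$, colored white, and those with coordinate sum $L-1$, colored black. For each $X\in\{A,B,C,D\}$, an edge of \emph{direction} $X$ joins each black point to the white point obtained by raising $p_X$ by $1$. Every vertex has one edge of each direction.

Let $U$ be a finite connected set of vertices. We build a network $\Sigma(U)$ with unit capacities from all the edges that meet $U$. If an edge of direction $X$ has only its white end in $U$, we attach its other end to a boundary vertex $X^+$. If it has only its black end in $U$, we attach the other end to a boundary vertex $X^-$. Give $X^\pm$ the sign vector $\pm s_X$, and let $R_k$ be the set of boundary vertices whose $k$th sign is positive.

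\begin{lemma}\label{lem:diamond}
In any decomposition of $\Sigma(U)$ that is additive on $R_1,R_2,R_3$, each subnetwork has constant capacity. Moreover, if $T\subset R_k$ or $T\subset\bar R_k$ for some $k$, then $S(T)$ is the sum of the degrees of the vertices in $T$.
\end{lemma}

\begin{proof}
Fix $k$. Orient each lattice edge of direction $X$ toward its white end if $s_X^k=1$, and toward its black end otherwise. Every vertex of $U$ then has two incoming and two outgoing edges. The boundary edges point out of $R_k$ and into $\bar R_k$. Sending one unit along every edge thus defines a flow, which saturates all the boundary edges. This proves the second statement.

The height $\eta(p)=\sum_Xs_X^kp_X$ increases by $1$ along each oriented edge within $U$. Assign the height $-\infty$ to $R_k$ and $+\infty$ to $\bar R_k$. For each real $h$, all edges crossing the cut $\{\eta\le h\}$ point outward, so it is a min cut for $R_k$. Every edge crosses one of these cuts.

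Let $c'$ be the capacity function of a subnetwork in a decomposition additive on $R_k$. The same cuts are minimal for $c'$. A max flow for $c'$ therefore saturates every edge in the direction of its orientation. At any vertex of $U$, let $c'_X$ be the capacity of the edge of direction $X$. Conservation reads
\begin{equation}
\sum_Xs_X^k\,c'_X=0\ .
\end{equation}
This holds for $k=1,2,3$, so $c'_A=c'_B=c'_C=c'_D$. Since $U$ is connected, $c'$ is constant.
\end{proof}

We use three families of patches. The table lists their boundary vertices, with the degree of each in brackets.
\begin{center}
\begin{tabular}{lll}
patch & $U$ & boundary vertices\\ \hline
tetrahedron & all $p_X\ge0$ & $A^+,B^+,C^+,D^+\ [\binom{L+2}{2}]$\\[3pt]
triangle & all $p_X\ge0$,\ $p_A=0$ & $A^+\ [\binom{L+2}{2}]$,\ $A^-\ [\binom{L+1}{2}]$,\ $B^+,C^+,D^+\ [L+1]$\\[3pt]
chain & $0\le p_B<L$,\ $p_C=p_D=0$ & $B^\pm\ [1]$,\ $C^\pm,D^\pm\ [L]$
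\end{tabular}
\end{center}

The tetrahedra have perfect-tensor entropies. They show that $\Sigma_r$ in Theorem~\ref{thm:net} cannot in general be resolved further into threads with four ends. Such a thread uses four boundary edges, whereas by Lemma~\ref{lem:diamond} any nonzero subnetwork in an additive decomposition uses all of them, and there are at least twelve.

The other two families show that, among crossing triples, Theorem~\ref{thm:disc} covers the only case in which a finite list of building blocks exists.

\begin{theorem}[Indecomposable networks]\label{thm:rigid}
Let $R_1,R_2,R_3$ be pairwise crossing subsets of $n$ boundary vertices. If their Venn diagram has exactly four nonempty cells, then up to complements they are $AB,AC,AD$ for four blocks. Otherwise there are networks $\Sigma_1,\Sigma_2,\dots$ with pairwise non-proportional entropy vectors, such that any decomposition of $\Sigma_L$ additive on $R_1,R_2,R_3$ consists of multiples of $\Sigma_L$. The latter case occurs for every $n\ge5$.
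\end{theorem}

\begin{proof}
Label the cells of the Venn diagram by the vertices of the cube $\{\pm1\}^3$. Pairwise crossing means that no edge of the cube joins two empty cells. So the empty cells either all have the same product of signs, or form an antipodal pair. Replacing $R_k$ by its complement flips the $k$th sign. Up to such flips there are three possibilities for the nonempty cells:
\begin{enumerate}
\item they are exactly $s_A,s_B,s_C,s_D$;
\item they include $s_A,-s_A,s_B,s_C,s_D$;
\item they are exactly $\pm s_B,\pm s_C,\pm s_D$.
\end{enumerate}
The first is the case of four blocks. In the second we take the triangles, and in the third the chains. In each case we identify $X^\pm$ with a boundary vertex in the cell $\pm s_X$ and leave any other boundary vertices isolated.

Lemma~\ref{lem:diamond} gives indecomposability. It also gives $S(A^+)/S(A^-)=(L+2)/L$ for the triangles and $S(C^+)/S(B^+)=L$ for the chains, so the entropy vectors are pairwise non-proportional. For $n\ge5$, the regions $A_1A_2$, $A_1A_3$, $A_1A_4$ cross pairwise and have five nonempty cells.
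\end{proof}

Conjecture 2 of \cite{Cui} asserts that every network decomposes into subnetworks realizing extremal rays of the holographic entropy cone. We read it as requiring the entropies to add, as they do in the cases $n=3,4$ that it was introduced to generalize.

\begin{coro}
Conjecture 2 of \cite{Cui} is true for $n\le4$ and false for every $n\ge5$.
\end{coro}

\begin{proof}
For $n\le4$ apply Theorem~\ref{thm:net}, adding isolated boundary vertices if necessary. Any subnetwork with vanishing entropies can be merged into another one.

For $n\ge5$ take the triangle with $L=1$, together with $n-5$ isolated boundary vertices. It has one black vertex, adjacent to $A^-$ and to three white vertices. Each white vertex is also adjacent to $A^+$ and to a different pair among $B^+,C^+,D^+$. By Lemma~\ref{lem:diamond}, the entropies of $(A^+,A^-,B^+,C^+,D^+)$ are $(3,1,2,2,2)$, and all pairwise mutual informations vanish, except possibly $I(A^+:A^-)$. That one vanishes too. Send one unit from $A^+$ through each white vertex to one of $B^+,C^+,D^+$, and one unit from $A^-$ through the black vertex, a white vertex, and an unused boundary edge. This shows that $S(A^+A^-)=4$.

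The stars with capacities $(2,1,1,1,1)$ and $(1,0,1,1,1)$ also have vanishing pairwise mutual informations, and their one-party entropies sum to $(3,1,2,2,2)$. For five boundary vertices the one- and two-party entropies determine all the others. So the entropy vector of the triangle is the sum of the entropy vectors of these two stars, and is not extremal. By Lemma~\ref{lem:diamond}, every subnetwork in an additive decomposition has an entropy vector proportional to it.
\end{proof}

The larger triangles show that not even the Bell pairs can be removed when $n=5$. We have $S(A^+A^-)=S(B^+C^+D^+)\le3(L+1)$, so
\begin{equation}
I(A^+:A^-)\ge(L+1)^2-3(L+1)>0\qquad(L\ge3)\ ,
\end{equation}
and yet no additive decomposition contains a Bell pair. Ju and Czech \cite{JC} recently found a graph with positive pairwise mutual information from whose \emph{entropy vector} no Bell pair can be subtracted without leaving the cone. Their vector is itself extremal, so it does not contradict the conjecture. The obstruction found here is different: the entropy vector can be decomposed while the network cannot.

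\section{Future directions}\label{sec:future}

We have shown that bit threads, supplemented by one perfect-tensor flow, account for the entire entropy vector of any geometry with four boundary regions, and that no finite list of pieces does so for five. Several questions remain.

The first concerns the higher holographic entropy inequalities \cite{Bao}, which we have not derived from flows. An additive decomposition into extremal rays would have explained all of them at once. Theorems~\ref{thm:five} and~\ref{thm:rigid} rule out that route, so a general flow proof must use something weaker than an exact decomposition.

A second question is quantitative. For $n\ge5$, what fraction of each entropy can always be recovered by pieces realizing extremal rays? Our examples show that this fraction is less than one for networks, but they do not determine it.

A third concerns quantum states. Theorem~\ref{thm:bulk} is a statement about areas, and it does not imply that the boundary state factorizes in the same way. Akers and Rath \cite{AR} have argued that the corresponding conjecture of \cite{Cui} for states fails. It would be useful to know what property of the state, if any, the seven pieces describe.

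Finally, all our results assume a moment of time symmetry. It is natural to ask whether skeleton flows have a covariant version.

\end{document}
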